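\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\renewcommand{\Re}{\operatorname{Re}}

\title[First moment of primes with a varying residue]{The first moment of primes in arithmetic progressions: Varying residues and the square-root range}
\author{Claude}
\date{Autonomous unpublished manuscript}

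\begin{document}

\begin{abstract}
We study the first moment
$$ \ssum{q\le x/N\\ (q,a)=1}\Big(\psi^*(x;q,a)-\frac x{\vphi(q)}\Big) $$
when the residue $a$ may grow with $x$. Drappeau and Fiorilli established a negative bias for $a=1$ and $N\le \e^{c\sqrt{\log x}}$. Using the generalized Riemann hypothesis, of which a proof was recently announced, we obtain an asymptotic formula for all $|a|\le x$ with $O(N^2(\log x)^{10})$ exceptions. Almost every prime residue is therefore biased up to $N=x^{1/2}/(\log x)^6$, whereas for $N\ge x^{1/2}$ the opposite sign can occur for $x^{1-o(1)}$ prime residues. For $N\le x^{1/25-\eps}$ there is no exception with $|a|\le x^{1-\eps}/N^2$; this part needs only the zero-free half-plane $\Re s>7/8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\psi(x;q,a)$ be the sum of the von Mangoldt function $\Lambda(n)$ over the integers $n\le x$ with $n\equiv a\bmod q$, and let $\psi^*(x;q,a)$ be the same sum without the term $n=a$. One might expect its deviation from $x/\vphi(q)$ to have no preferred sign as $q$ varies. Work of Friedlander and Granville~\cite{FG} and of Fiorilli~\cite{Fi} shows that this fails for large moduli. The effect is measured by
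$$ M_1(x,N;a):=\ssum{q\le x/N\\ (q,a)=1}\Big(\psi^*(x;q,a)-\frac x{\vphi(q)}\Big). $$
Drappeau and Fiorilli~\cite[Theorem 1.1]{DF} proved that, for $N\le \e^{\delta\sqrt{\log x}}$,
\begin{equation}\label{eq:DF}
\frac Nx M_1(x,N;1)\le -\frac{\log N}2-C_0+O_\eps\big(N^{-\frac{171}{448}+\eps}\big).
\end{equation}
Here $C_0=\frac12\big(\log 2\pi+\gamma_0+\sum_p\frac{\log p}{p(p-1)}+1\big)$, and $\gamma_0$ is Euler's constant.

In~\cite{DF} the residue is fixed. We let it vary, and determine how large $N$ can then be. For $a\ne0$ and $y>0$ put
$$ B_a(y):=y\Big\{C_a(\log y+D_a-1)-\ssum{r\le y\\ (r,a)=1}\frac{1-r/y}{\vphi(r)}\Big\}, $$
where
$$ C_a:=\frac{\vphi(|a|)}{|a|}\prod_{p\nmid a}\Big(1+\frac1{p(p-1)}\Big),\qquad
D_a:=\gamma_0+\sum_{p\mid a}\frac{\log p}{p-1}-\sum_{p\nmid a}\frac{\log p}{p^2-p+1}. $$
We extend $B_a$ to a continuous odd function on $\R$. It will be seen that $B_1(y)=-\frac12\log y-C_0+O_\eps(y^{-1/2+\eps})$ for $y\ge1$. Our main result uses the generalized Riemann hypothesis (GRH), quoted below as Theorem~\ref{thm:zeros}(b).

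\begin{theorem}\label{thm:bias}
Let $x\ge3$ and $1\le N\le x^{1/2}$. Let $\cA$ be the set of integers $1\le a\le x$ with no prime factor $p\le N(\log x)^3$. For all but $O(N^2(\log x)^{10})$ elements $a\in\cA$,
\begin{equation}\label{eq:bias}
\frac Nx M_1(x,N;a)=B_1\Big(N-\frac{aN}x\Big)+B_1\Big(\frac{aN}x\Big)+O\Big(\frac1{\log x}\Big).
\end{equation}
If $N\le x^{1/25-\eps}$ and $x\ge x_0(\eps)$, no element $a\le x^{1-\eps}/N^2$ is an exception.

On the other hand, there are arbitrarily large $x$ such that, for every $N\in[x^{1/2},x]$, we have $M_1(x,N;p)>0$ for $\gg x/(\log x)^{10}$ primes $p\le x$.
\end{theorem}

The right side of~\eqref{eq:bias} equals
$$ -\frac{\log N}2-\frac12\log\Big(1+N\frac ax\Big(1-\frac ax\Big)\Big)+O(1). $$
When $N\to\infty$ and $a=o(x/N)$ it is $-\frac12\log N-C_0+o(1)$, as in~\eqref{eq:DF}. Beyond $a=x/N$ the bias grows, and for a typical prime $a\le x$ it is twice as large. The number of exceptions is a power of $x$ smaller than $x$ for $N\le x^{1/2-\eps}$. By the last assertion, the exponent $1/2$ in this statement cannot be increased.

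Before giving the general result, we recall what is known for a fixed $a\neq0$. Let
$$ \mu(a,N):=\begin{cases}-\frac12\log N-C_0&\text{if }a=\pm1,\\ -\frac12\log p&\text{if }a=\pm p^e,\\ 0&\text{otherwise.}\end{cases} $$
The formula
\begin{equation}\label{eq:Fi}
\frac NxM_1(x,N;a)=\frac{\vphi(|a|)}{|a|}\mu(a,N)+O_{a,\eps}\big(N^{-\frac{171}{448}+\eps}\big)
\end{equation}
was obtained in~\cite{Fi}, with a slightly weaker exponent, for $N\le(\log x)^{O(1)}$. In the absence of an exceptional zero, \cite[Theorem 1.3]{DF} extends it to $N\le \e^{\delta\sqrt{\log x}}$. That range reflects the classical zero-free region, which has now been superseded. Let $\Theta$ be the supremum of the real parts of the zeros of all Dirichlet $L$-functions.

\begin{theorem}\label{thm:zeros}
{\rm(a) (OpenAI~\cite[Theorem 1.1]{OAI})} We have $\Theta\le 7/8$.

{\rm(b) (Alp\"oge; see Liu~\cite[Theorem 1.1]{Liu})} We have $\Theta=1/2$.
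\end{theorem}

Both references are recent preprints, which we use without having checked them. We use (a) throughout, and indicate where (b) is needed. A reader who prefers not to rely on (b) should regard the first and last assertions of Theorem~\ref{thm:bias} as conditional on GRH.

For $1\le|a|\le x$ define $E(x,N;a)$ by
$$ M_1(x,N;a)=\frac xN\Big\{B_a\Big(N-\frac{aN}x\Big)+B_a\Big(\frac{aN}x\Big)\Big\}+E(x,N;a). $$

\begin{theorem}\label{thm:main}
Let $x\ge3$, $1\le N\le x$ and $\eps>0$.
\begin{enumerate}[(i)]
\item We have
$$ \sum_{1\le|a|\le x}|E(x,N;a)|^2\ll x^{1+2\Theta}(\log x)^8. $$
\item If $N\le x^{1/25}$, then for every $1\le |a|\le x$,
$$ E(x,N;a)\ll_\eps x^\eps\big(x^{24/25}+\sqrt{x|a|}\big). $$
\item For $a\ne0$ and $y\ge1$,
$$ B_a(y)=\frac{\vphi(|a|)}{|a|}\mu(a,y)+O_\eps\big(|a|^{1/2+\eps}y^{-1/2+\eps}\big). $$
If $\Theta=1/2$ and $a=1$, the error term is $O(y^{-3/4+\eps})$ outside a set of finite logarithmic measure, and it is not $o(y^{-3/4})$.
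\end{enumerate}
\end{theorem}

Parts (ii) and (iii) contain~\eqref{eq:DF} and~\eqref{eq:Fi}, and make them uniform in $a$. For instance, for $N\le x^{1/25}$,
$$ \frac NxM_1(x,N;1)=-\frac{\log N}2-C_0+O_\eps\big(N^{-1/2+\eps}+Nx^{-1/25+\eps}\big). $$
With Theorem~\ref{thm:zeros}(a) alone, part (i) still gives~\eqref{eq:bias} for almost all primes $a\le x$ when $N\le x^{1/8}/(\log x)^6$.

We expect that~\eqref{eq:bias} holds for $a=1$ in the whole range $N\le x^{1/2-\eps}$, but we have not proved this. By Lemma~\ref{lem:switch}, it would require a much stronger error term in the Titchmarsh divisor problem than is known. The exponent $1/25$ is designed for large $a$, and is not optimized for bounded $a$.

\begin{remark}
After the work of Fouvry~\cite{Fo} and of Bombieri, Friedlander and Iwaniec~\cite{BFI} on the Titchmarsh problem, Drappeau~\cite{Dr} obtained a power saving under GRH. Assing, Blomer and Li~\cite{ABL} made it uniform in the shift. These results lead to a range $N\le x^\delta$ with an unspecified $\delta$, so the point of (ii) is an explicit exponent which is uniform in $a$. Its proof reduces bilinear sums to an additive divisor problem, following Topacogullari~\cite{To1,To2} and Drappeau and Topacogullari~\cite{DT}. That idea goes back to Bykovski\u\i\ and Vinogradov; see also Lau~\cite{Lau}.

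Divisor switching is taken from Hooley's work~\cite{Ho} on the variance of primes in progressions, which under GRH reaches the moduli $x^{1/2+\eps}$. By~\eqref{eq:variance} below, this variance is essentially the average of $M_1(x,N;p)$ over the primes $p\le x$. Theorem~\ref{thm:bias} evaluates almost every term of that average.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

We write $\cL=\log x$, $Q=x/N$ and $\e(t)=\exp(2\pi it)$. The Ramanujan sum is $c_k(n)$, the divisor function is $\tau$, and $\sum^*$ is a sum over reduced residues. The small number $\eps$ may change from line to line, and implied constants may depend on it.

\subsection{Consequences of the explicit formula}

Let $\chi$ be a character of modulus at most $2x$, and let $\delta_\chi$ be $1$ if $\chi$ is principal and $0$ otherwise. The non-trivial zeros $\rho$ of the inducing primitive character satisfy $1/8\le\Re\rho\le\Theta$. Hence~\cite[Chapter 19]{Da} gives, for $2\le u\le x$,
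\begin{equation}\label{eq:explicit}
\sum_{n\le u}\Lambda(n)\chi(n)-\delta_\chi u=-\sum_{|\gamma|\le x}\frac{u^\rho}\rho+O(\cL^2)\ll x^\Theta\cL^2,
\end{equation}
where $\gamma$ is the ordinate of $\rho$. In particular,
\begin{equation}\label{eq:PNT}
\psi(u;r,a)=\frac{\1_{(r,a)=1}}{\vphi(r)}\,u+O(x^\Theta\cL^2)\qquad(0\le u\le x,\ r\le 2x).
\end{equation}
We also need a standard mean value estimate, in the manner of Selberg and Gallagher. Put
$$ S_{b/k}(\beta):=\sum_{n\le x}\Big(\Lambda(n)\e\Big(\frac{bn}k\Big)-\frac{\mu(k)}{\vphi(k)}\Big)\e(n\beta). $$

\begin{lemma}\label{lem:Selberg}
For $k\le 2x$ and $1/x\le\xi\le1/2$, we have
$$ \sideset{}{^*}\sum_{b\bmod k}\int_{-\xi}^{\xi}|S_{b/k}(\beta)|^2\dd\beta\ll k\xi x^{2\Theta}\cL^4. $$
\end{lemma}

\begin{proof}
The prime powers not coprime to $k$ contribute $O(\cL^2)$ to $S_{b/k}$. For the others, expand $\e(bn/k)$ in characters modulo $k$. The Gauss sums have modulus at most $\sqrt k$, and the principal one equals $\mu(k)$. By orthogonality in $b$ and Gallagher's lemma~\cite[Lemma 1]{Ga}, it is enough to show that, with $h=1/(2\xi)$,
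$$ \int_\R\Big|\ssum{u<n\le u+h\\ 1\le n\le x}(\Lambda(n)\chi(n)-\delta_\chi)\Big|^2\dd u\ll hx^{2\Theta}\cL^4. $$
The ranges $u\le 2h$ and $u>x-h$ are covered by the upper bound in~\eqref{eq:explicit}.

Split the rest into intervals $U\le u\le 2U$ and insert the sum over zeros; the error $O(\cL^2)$ is acceptable. For $|\gamma|\le U/h$ write $((u+h)^\rho-u^\rho)/\rho=\int_u^{u+h}v^{\rho-1}\dd v$. The contribution of one interval is
$$ \ll h^2\int_U^{3U}\Big|\sum_{|\gamma|\le U/h}v^{\rho-1}\Big|^2\dd v+\int_U^{3U}\Big|\sum_{U/h<|\gamma|\le x}\frac{v^\rho}\rho\Big|^2\dd v. $$
Expand the squares and use $\sum_{|\gamma'|\le x}(1+|\gamma-\gamma'|)^{-1}\ll\cL^2$. Both terms are $O(hU^{2\Theta}\cL^3)$, and we sum over $U$.
\end{proof}

\subsection{Mean values of $1/\vphi$ and the function $B_a$}

Let $g_a(k):=\mu(k)c_k(a)/\vphi(k)$. This function is multiplicative and supported on squarefree integers. We have $g_a(p)=-1$ if $p\mid a$, and $g_a(p)=1/(p-1)$ otherwise. Therefore
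\begin{equation}\label{eq:g}
\frac{\1_{(r,a)=1}}{\vphi(r)}=\frac1r\sum_{k\mid r}g_a(k),\qquad
\sum_k\frac{g_a(k)}k=C_a,\qquad \sum_k\frac{g_a(k)}k(\gamma_0-\log k)=C_aD_a.
\end{equation}
The first identity also holds for $a=0$. For $y>0$ set
$$ \Phi_a(y):=\ssum{r\le y\\ (r,a)=1}\frac1{\vphi(r)},\qquad R_a(y):=\Phi_a(y)-C_a(\log y+D_a). $$
Then $B_a(y)=-\int_0^yR_a(|v|)\dd v$ for all real $y$, so that
\begin{equation}\label{eq:E}
E(x,N;a)=M_1(x,N;a)+\int_0^xR_a\Big(\frac{|u-a|}Q\Big)\dd u.
\end{equation}

\begin{lemma}\label{lem:R}
For $a\ne0$ and $y\ge1$, we have
$$ R_a(y)\ll\tau(|a|)\frac{\log 2y}y,\qquad \int_0^y|R_a(v)|\dd v\ll\tau(|a|)(\log 2y)^2. $$
\end{lemma}

\begin{proof}
For all $t>0$ we have $\sum_{n\le t}1/n=\log t+\gamma_0+O(\log(1+1/t))$. Use~\eqref{eq:g} and write $k=de$ with $e\mid a$ and $(d,a)=1$. This gives
$$ R_a(v)\ll\sum_{e\mid a}\sum_d\frac{\log(1+de/v)}{de\,\vphi(d)}\le\tau(|a|)\sum_d\frac{\log(1+d/v)}{d\,\vphi(d)}. $$
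The last sum is $O(v^{-1}\log 2v)$ for $v\ge1$ and $O(\log(2/v))$ for $v<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By~\eqref{eq:g},
$$ F_a(s):=\sum_{(r,a)=1}\frac1{\vphi(r)r^s}=\frac{\zeta(s+1)\zeta(s+2)}{\zeta(2s+4)}G_a(s), $$
where
$$ G_a(s):=\prod_{p\mid a}\frac{1-p^{-s-1}}{1+p^{-s-2}}\prod_{p\nmid a}\Big(1+\frac1{(p-1)(p^{s+2}+1)}\Big) $$
converges absolutely for $\Re s>-2$. Perron's formula, after removal of the residue at $s=0$, gives
$$ B_a(y)=-\frac1{2\pi i}\int_{(-1/2)}F_a(s)\frac{y^{s+1}}{s(s+1)}\dd s. $$
Move the contour to $\Re s=-3/2+\eps$. The order of vanishing of $G_a$ at $s=-1$ is the number of primes dividing $a$. As in~\cite{Fi}, the values $\zeta(0)=-\frac12$ and $\zeta'(0)/\zeta(0)=\log2\pi$ show that this point contributes $\mu(a,y)\vphi(|a|)/|a|$. On the new line we have $G_a(s)\ll|a|^{1/2+\eps}$, $\zeta(s+1)\ll|s|^{1-\eps}$ and $1/\zeta(2s+4)\ll1$. The integral converges absolutely by the mean square bound for $\zeta(s+2)$. This proves the first assertion.

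For the others, compare~\cite{GS}. Let $\Delta(y):=B_1(y)-\mu(1,y)$ for $y>0$. We have shown that
$$ \int_0^\infty\Delta(y)y^{-s-2}\dd y=-\frac{F_1(s)}{s(s+1)}\qquad(-3/2<\Re s<-1). $$
Suppose that $\Theta=1/2$, and write $s=\sigma+it$. By~\cite[\S14.2]{Ti} the right side is holomorphic for $-7/4<\sigma<-1$, and it is $O(|t|^{\eps}(|t|^{-1}+|t|^{-4-2\sigma}))$ in closed substrips. It is thus uniformly square integrable on vertical lines in such substrips. Plancherel's theorem on $\sigma=-7/4+\eps$ gives $\int_1^\infty|\Delta(y)|^2y^{3/2-2\eps}\dd y/y<\infty$, which is the second assertion.

Finally, $F_1$ has a pole at $s=\rho/2-2$ for each non-trivial zero $\rho$ of $\zeta$. Indeed $\zeta(\rho/2-1)\zeta(\rho/2)\ne0$, and no factor of $G_1$ vanishes there because $p^{1/4}\ne p/(p-1)$. If $\Delta(y)=o(y^{-3/4})$, the Mellin transform would be $o(1/(\sigma+7/4))$ as $\sigma$ decreases to $-7/4$. This is a contradiction.
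\end{proof}

\subsection{Divisor switching and cancellation of the main terms}

Let $Q_0:=\min(Q,\sqrt x)$ and
$$ W_r(v):=\1_{0<|v|\le 2x}\big(\1_{r\le Q_0}+\1_{rQ_0<|v|\le rQ}\big). $$
This vanishes for $r>2\sqrt x$. For $a\in\Z$ we put
$$ \cE(a):=\sum_r\sum_{n\le x}\Big(\Lambda(n)\1_{n\equiv a\bmod r}-\frac{\1_{(r,a)=1}}{\vphi(r)}\Big)W_r(n-a). $$
For $a\neq0$, the error term in the Titchmarsh problem is
$$ \cT(x;a):=\ssum{n\le x\\ n\ne a}\Lambda(n)\tau(|n-a|)-C_a\int_0^x(\log|u-a|+2D_a)\dd u. $$

\begin{lemma}\label{lem:switch}
For $1\le|a|\le x$ and $1\le N\le x$,
\begin{align}
E(x,N;a)&=\cE(a)+O\big(\tau(|a|)x^{1/2}\cL^2\big),\label{eq:switch1}\\
E(x,N;a)&=\cT(x;a)+O\big(Nx^\Theta\cL^2\big).\label{eq:switch2}
\end{align}
\end{lemma}

\begin{proof}
In $\sum_q\psi^*(x;q,a)$ we may drop the condition $(q,a)=1$ at a cost $O(x^\eps)$, since the new terms come from powers of primes dividing $a$.

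For an integer $0<|\ell|\le2x$, the number of divisors $q\le Q$ of $\ell$ is $\sum_{r\mid\ell}W_r(\ell)$; to see this, replace each $q>Q_0$ by $r=|\ell|/q$. Moreover $\sum_{n\le x}W_r(n-a)=\int_0^xW_r(u-a)\dd u+O(1)$. Writing $v=|u-a|$, we obtain
$$ M_1(x,N;a)=\cE(a)+\int_0^x\Big\{\Phi_a(Q_0)+\Phi_a\Big(\frac v{Q_0}\Big)-\Phi_a\Big(\frac vQ\Big)-\Phi_a(Q)\Big\}\dd u+O(x^\eps). $$
The four terms $C_a(\log y+D_a)$ cancel, so $\Phi_a$ may be replaced by $R_a$. The difference $R_a(Q_0)-R_a(Q)$ vanishes unless $Q>Q_0=\sqrt x$. Now~\eqref{eq:switch1} follows from~\eqref{eq:E} and Lemma~\ref{lem:R}.

The same number of divisors equals $\tau(|\ell|)-\#\{r\mid\ell:\ r<|\ell|/Q\}$. Here $r<2N$, so~\eqref{eq:PNT} gives
$$ M_1(x,N;a)=\cT(x;a)+\int_0^x\Big\{C_a(\log v+2D_a)-\Phi_a\Big(\frac vQ\Big)-\Phi_a(Q)\Big\}\dd u+O(Nx^\Theta\cL^2). $$
The integrand is $-R_a(v/Q)-R_a(Q)$, and~\eqref{eq:switch2} follows in the same way.
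\end{proof}

\subsection{The mean square over the residues}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The squares of the error terms in~\eqref{eq:switch1} sum to $O(x^2\cL^7)$, so it suffices to treat $\cE(a)$. Let
$$ V_k(\beta):=\sum_{r\equiv0\bmod k}\frac1r\sum_{\ell\in\Z}W_r(\ell)\e(-\ell\beta)\ll\frac\cL k\min\Big(x,\frac1{\|\beta\|}\Big). $$
The bound holds because $W_r$ is a sum of at most four indicator functions of intervals. Detect $n\equiv a\bmod r$ by additive characters, and use the first identity in~\eqref{eq:g}. We find that
$$ \cE(a)=\sum_{k\le2\sqrt x}\ \sideset{}{^*}\sum_{b\bmod k}\int_{\R/\Z}S_{b/k}(\beta)V_k(\beta)\,\e\Big(-a\Big(\frac bk+\beta\Big)\Big)\dd\beta. $$
By Parseval's identity, $\sum_{a\in\Z}|\cE(a)|^2$ is the squared $L^2$ norm of
$$ \alpha\longmapsto\sum_k\sideset{}{^*}\sum_{b\bmod k}(S_{b/k}V_k)\Big(\alpha-\frac bk\Big). $$

We cut this function into pieces with $K\le k<2K$ and $\xi/2<\|\alpha-b/k\|\le\xi$. Here $K\le2\sqrt x$ and $\xi\in[1/x,1]$ run through dyadic values, and the lower bound is dropped when $\xi=1/x$. In one piece we have $V_k\ll\cL/(K\xi)$, and each $\alpha$ involves $O(1+K^2\xi)$ fractions. By Cauchy's inequality and Lemma~\ref{lem:Selberg}, the squared norm of the piece is
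$$ \ll(1+K^2\xi)\cdot\frac{\cL^2}{K^2\xi^2}\cdot K^2\xi x^{2\Theta}\cL^4=x^{2\Theta}\cL^6(\xi^{-1}+K^2). $$
Since $\sum_{K,\xi}(\xi^{-1/2}+K)\ll x^{1/2}\cL$, the triangle inequality completes the proof.
\end{proof}

\subsection{Correlations of the divisor function}

We now prepare the estimation of $\cT(x;a)$. In this subsection and the next, $\delta>0$ is fixed, implied constants may depend on it, $X$ is large, and
\begin{equation}\label{eq:param}
1\le T\le Z\le X^{1/25},\qquad 1\le|a|\le X^{1-\delta}Z^{-2}.
\end{equation}
A \emph{$(Y,T)$-weight} is a smooth function $W$ with $W^{(j)}\ll_j(T/Y)^j$ for $j\ge0$, supported in a subinterval of $[Y/2,Y]$ of length $O(Y/T)$. It is \emph{standard} if it is non-negative and supported in $[0.6Y,0.9Y]$.

With $\lambda_k(\xi):=\log\xi+2\gamma_0-2\log k$, we separate the usual major arc approximation of $\tau$:
$$ \tau^\sharp(\ell):=\sum_{k\le Z^2}\frac{c_k(\ell)}k\lambda_k(\ell),\qquad \tau^\flat:=\tau-\tau^\sharp. $$
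Equivalently,
\begin{equation}\label{eq:sharp}
\tau^\sharp(\ell)=\ssum{u\le Z^2\\ u\mid\ell}p_u(\ell),\qquad p_u(\xi):=\ssum{k\le Z^2\\ u\mid k}\frac uk\mu\Big(\frac ku\Big)\lambda_k(\xi).
\end{equation}
Each $p_u$ is a polynomial of degree at most one in $\log\xi$, with coefficients $O((\log X)^2)$.

\begin{lemma}\label{lem:AP}
Let $W$ be a $(Y,T)$-weight with $T\le Y\le X^{O(1)}$. For $d\le X^{O(1)}$ and $b\in\Z$,
\begin{align}
\sum_{\ell\equiv b\bmod d}\tau(\ell)W(\ell)&=\frac1d\sum_{k\mid d}\frac{c_k(b)}k\int\lambda_kW+O\big(X^\eps(dT)^{1/2}\big),\label{eq:AP1}\\
\sum_{\ell\equiv b\bmod d}\tau^\flat(\ell)W(\ell)&\ll X^\eps\Big((dT)^{1/2}+Z^2+\frac Yd\ssum{k\mid d\\ k>Z^2}\frac{(k,b)}k\Big).\label{eq:AP2}
\end{align}
\end{lemma}

\begin{proof}
The first estimate is classical. By Voronoi's formula~\cite[Theorem 2.1]{To1} and Weil's bound, its error term is
$$ \ll\frac{X^\eps}d\sum_{k\mid d}\sum_{n\ge1}\tau(n)\frac{(n,k)^{1/2}}{k^{1/2}}\max_{J\in\{Y_0,K_0\}}\Big|\int J\Big(\frac{4\pi\sqrt{n\xi}}k\Big)W(\xi)\dd\xi\Big|, $$
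where $Y_0$ and $K_0$ are Bessel functions. Estimating directly, or after two integrations by parts, we see that the integral is
$$ \ll \frac YT\,\frac{k^{1/2}}{(nY)^{1/4}}\min\Big(1,\frac{k^2T^2}{nY}\Big). $$
This gives~\eqref{eq:AP1}.

The mean of $c_k(\ell)$ over $\ell\equiv b\bmod d$ is $c_k(b)\1_{k\mid d}$. By~\eqref{eq:sharp} and partial summation, the corresponding sum of $\tau^\sharp$ is the part $k\le Z^2$ of the main term in~\eqref{eq:AP1}, up to $O(X^\eps Z^2)$. Since $|c_k(b)|\le(k,b)$, we get~\eqref{eq:AP2}.
\end{proof}

For two integral linear forms $\ell_i=r_im+f_i$ with $r_i\ge1$, put
$$ h:=r_1f_2-r_2f_1,\qquad r_0:=\min\{(r_1,r_2^\infty),(r_2,r_1^\infty)\},\qquad h_0:=(r_0r_1r_2,h). $$
Let $\theta=7/64$. The next lemma is our only spectral input. It combines the second and third of the three bounds stated at the beginning of~\cite[Section 3]{To1}.

\begin{lemma}[Topacogullari]\label{lem:Top}
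If $h\ne0$, there is a quadratic polynomial $P$ in two variables, depending only on the $r_i$ and $f_i$, with the following property. Let $0<\Omega<1$. Let $w_1,w_2\ge0$ be smooth and supported in $[1/2,1]$, with $w_i^{(j)}\ll\Omega^{-j}$ for $j\ge0$ and $\int|w_i^{(j)}|\ll\Omega^{1-j}$ for $j\ge1$. If $f_i\ll x_i^{1-\delta}$ and $h\ll r_2x_1^{1-\delta}\Omega^2$, then
\begin{multline*}
\sum_m w_1\Big(\frac{\ell_1}{x_1}\Big)w_2\Big(\frac{\ell_2}{x_2}\Big)\tau(\ell_1)\tau(\ell_2)-\int w_1\Big(\frac{\ell_1}{x_1}\Big)w_2\Big(\frac{\ell_2}{x_2}\Big)P(\log\ell_1,\log\ell_2)\dd m\\
\ll r_0(r_2x_1)^{1/2+\eps}\Big\{\Omega^{-1/2}+\Big(\frac{r_2x_1}{|h|}\min(1,\Xi)\Big)^\theta(1+\Xi^{1/4})\Big\},
\end{multline*}
where $\Xi:=h_0|h|/(r_0r_1^2r_2^2)$.
\end{lemma}

We have $\min(1,\Xi)^\theta(1+\Xi^{1/4})\ll\Xi^\theta+\Xi^{1/4}$. For $x_1=Y$ and $\Omega=1/(2T)$ the bound is therefore $O((r_2Y)^\eps\cB(Y,T))$, where
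$$ \cB(Y,T):=\big(r_0+r_0^{3/4}h_0^{1/4}\big)(r_2Y)^{1/2}\Big\{T^{1/2}+\frac{(r_2Y)^\theta}{(r_1r_2)^{2\theta}}+\frac{(r_2Y)^\theta|h|^{1/4-\theta}}{(r_1r_2)^{1/2}}\Big\}. $$
From now on we take $\ell_1=r_1m-a$ with $r_1\le X^{1/2}$, and either
\begin{equation}\label{eq:forms}
\ell_2=m,\qquad\text{or}\qquad \ell_2=r_2m-a\ \text{ with }\ r_1/2\le r_2\le2r_1,\ r_2\ne r_1.
\end{equation}
In both cases $0<|h|\le|a|r_2$.

\begin{lemma}\label{lem:pair}
Let $T\le Y\le X^{O(1)}$ and $1\le U\le X^{O(1)}$, and let $(W_u)_{u\le U}$ be $(Y,T)$-weights, uniformly in $u$. Then
$$ \sum_{u\le U}\Big|\sum_{m:\ u\mid\ell_2}\tau^\flat(\ell_1)W_u(\ell_1)\Big|\ll X^\eps\Big(U^{3/2}(r_1T)^{1/2}+UZ^2+\frac{Y(h,r_1)}{r_1Z^2}\Big). $$
\end{lemma}

\begin{proof}
If the condition $u\mid\ell_2$ is soluble, it restricts $\ell_1$ to one class $b$ modulo $r_1u'$, where $u'=u/(u,r_2)$. Each $u'$ arises from at most $\tau(r_2)$ values of $u$. The identity $h=r_1\ell_2-r_2\ell_1$ shows that $(b,r_1u')\mid h$. We apply~\eqref{eq:AP2}, whose last term contributes
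$$ \ll X^\eps\sum_{u'\le U}\frac Y{r_1u'}\ssum{k\mid r_1u'\\ k>Z^2}\frac{(k,h)}k\ll X^\eps\frac Y{r_1}\sum_{k>Z^2}\frac{(k,h)(k,r_1)}{k^2}. $$
It remains to use $(k,h)(k,r_1)\le(h,r_1)(k,hr_1)$ and $\sum_{k>Z^2}(k,n)k^{-2}\ll\tau(|n|)Z^{-2}$.
\end{proof}

\begin{lemma}\label{lem:corr}
For any standard $(X,T)$-weight $W$,
$$ \Sigma(W):=\sum_mW(\ell_1)\tau^\flat(\ell_1)\tau(\ell_2)\ll X^\eps\Big(\cB(X,T)+\frac{X(h,r_1)}{r_1Z^2}\Big). $$
\end{lemma}

\begin{proof}
We bound the main term by testing it at two other scales. Let $A$ be a large absolute constant, and let $W$ be a standard $(Y,T')$-weight, where $(Y,T')$ is one of
$$ (X,T),\qquad (X/Z^2,1),\qquad (X^A,1). $$
Apply Lemma~\ref{lem:Top} with $x_1=Y$, $x_2=r_2Y/r_1$, $w_1(t)=W(Yt)$, and a fixed $w_2$ equal to $1$ on $[0.55,0.95]$. Its hypotheses follow from~\eqref{eq:param}. Also $\ell_2/x_2=\ell_1/Y+O(X^{-\delta})$, so the factor $w_2$ has no effect.

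To evaluate the sum with $\tau^\sharp(\ell_1)$ in place of $\tau(\ell_1)$, use~\eqref{eq:sharp} and apply~\eqref{eq:AP1} to the variable $\ell_2$. The moduli are at most $r_2Z^2$, so the total error is $O(X^\eps Z^3(r_2T')^{1/2})$. Subtracting, we obtain
\begin{equation}\label{eq:poly}
\Sigma(W)=\frac1{r_1}\int W(\xi)P^\flat(\log\xi,\nu(\xi))\dd\xi+O\big(X^\eps\cB(Y,T')\big),\qquad \nu(\xi):=\log\Big(1+\frac h{r_2\xi}\Big).
\end{equation}
Here $P^\flat$ has degree at most two, and it is independent of $Y$ and $W$.

Define the numbers $c_{ij}(Y)$ by the polynomial identity
$$ P^\flat(\log\xi,\nu)=\sum_{i+j\le2}c_{ij}(Y)\Big(\log\frac\xi Y\Big)^i\Big(\frac{r_2Y\nu}h\Big)^j. $$
For $t\asymp1$ we have $r_2Y\nu(Yt)/h=1/t+O(X^{-\delta})$. The six functions $(\log t)^it^{-j}$ are linearly independent on $[0.6,0.9]$. We may thus fix six smooth non-negative functions $v_s$ supported there, whose integrals against these functions form an invertible matrix. For $Y=X/Z^2$ and $Y=X^A$, \eqref{eq:poly} then gives
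$$ c_{ij}(Y)\ll\frac{r_1}Y\Big(\max_s|\Sigma(v_s(\cdot/Y))|+X^\eps\cB(Y,1)\Big). $$

Take first $Y=X/Z^2$. The trivial bound $\Sigma\ll X^\eps Y/r_1$ gives
$$ c_{ij}(Y)\ll X^\eps\big(1+r_1Z^2X^{-1}\cB(X,T)\big). $$
Since $r_2Y\nu(\xi)/h\ll Z^{-2}$ for $\xi\asymp X$, we deduce that
$$ P^\flat(\log\xi,\nu(\xi))-P^\flat(\log\xi,0)\ll X^\eps\big(Z^{-2}+r_1X^{-1}\cB(X,T)\big)\qquad(\xi\asymp X). $$

Take next $Y=X^A$. Write $\tau(\ell_2)=2\sum_{u\mid\ell_2}\omega(u/\sqrt{\ell_2})$, where $\omega$ is smooth, $\omega(t)+\omega(1/t)=1$, and $\omega(t)=0$ for $t\ge2$. Apply Lemma~\ref{lem:pair} with $U\ll\sqrt Y$, and note that $\cB(Y,1)\ll X^{O(1)}Y^{1/2+\theta}$. For $A$ large enough we get $c_{ij}(Y)\ll X^\eps(h,r_1)Z^{-2}$. Hence $P^\flat(\log\xi,0)\ll X^\eps(h,r_1)Z^{-2}$ for $\xi\asymp X$.

Inserting these two bounds in~\eqref{eq:poly} with $Y=X$ proves the lemma.
\end{proof}

\subsection{Individual residues}

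Let $w$ be a standard $(X,T)$-weight, and put
$$ f(n):=\tau^\flat(n-a)w(n-a),\qquad z:=Z^2/T,\qquad U:=X^{1/3}Z^{2/3}T^{1/3}. $$
The function $f$ is supported in $[X/2,X]$.

\begin{lemma}\label{lem:types}
Each of the following is $O(X^{1+\eps}/Z)$:
\begin{enumerate}[(a)]
\item $\sum_{d\le X/U}|\sum_mf(dm)|$, even if $w$ depends on $d$;
\item $\sum_{d\le2zU}|\sum_m\tau(m)f(dm)|$;
\item $\sum_m\sum_{z\le n\le X^{1/4}}\alpha_m\beta_nf(mn)$, for any $\alpha_m,\beta_n\ll X^\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:AP2}, the sum is
$$ \ll X^\eps\big((X/U)^{3/2}T^{1/2}+XZ^2/U+XZ^{-2}\big)\ll X^{1+\eps}/Z. $$

(b) Let $D:=2zU=2X^{1/3}Z^{8/3}T^{-2/3}\le X^{1/2}$. Apply Lemma~\ref{lem:corr} with $r_1=d$ and $\ell_2=m$, so that $h=a$, $r_0=1$ and $h_0=(a,d)$. The sum is
\begin{align*}
&\ll X^{1/2+\eps}\big(DT^{1/2}+X^\theta D^{1-2\theta}+X^\theta|a|^{1/4-\theta}D^{1/2}\big)+X^{1+\eps}Z^{-2}\\
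&\ll X^\eps\big(X^{5/6}Z^{8/3}+X^{167/192}Z^{25/12}+X^{11/12}Z^{101/96}+XZ^{-2}\big).
\end{align*}
The first three terms are at most $X/Z$ when $Z$ is at most $X^{1/22}$, $X^{25/592}$ and $X^{8/197}$ respectively. All three exponents exceed $1/25$.

(c) By Rankin's trick, only $O(X^\eps)$ integers up to $X$ are composed of primes dividing a given non-zero integer of size at most $X$. It is therefore enough to bound the part $S$ of the sum in which $K\le n<2K$ and $(n,a^\infty)=e$, for fixed $e$ and $z\le K\le X^{1/4}$. Cut the range of $n$ into $O(K/z)$ intervals of length $z$. Cauchy's inequality, applied to $m$ and to the intervals, gives
$$ |S|^2\ll\frac{X^{1+\eps}}z\sum_{|r_1-r_2|\le z}\Big|\sum_mf(r_1m)f(r_2m)\Big|, $$
where $r_1$ and $r_2$ run through the values allowed for $n$. The diagonal contributes $O(X^{2+\eps}/(zT))=O(X^{2+\eps}Z^{-2})$.

Off the diagonal we are in the second case of~\eqref{eq:forms}, with $|h|\le|a|z\le X$. The product $w(\ell_1)w(\ell_2)$ is a standard $(X,T)$-weight in the variable $\ell_1$. Write $\tau^\flat(\ell_2)=\tau(\ell_2)-\tau^\sharp(\ell_2)$. We use Lemma~\ref{lem:corr} for the first term, and Lemma~\ref{lem:pair} together with~\eqref{eq:sharp} for the second. This yields
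$$ \sum_mf(r_1m)f(r_2m)\ll X^\eps\Big(\cB(X,T)+\frac{X(h,r_1)}{KZ^2}\Big). $$

To average the greatest common divisors, write $r_1=en$ and $r_2=e(n+j)$. Then $n\le2K/e$, $1\le|j|\le z/e$, $(n(n+j),a)=1$ and $h=aej$. It follows that
$$ r_0\le e(n,j^\infty),\qquad h_0\le e^3(j,n^\infty),\qquad (h,r_1)=e(n,j). $$
Thus both $r_0+r_0^{3/4}h_0^{1/4}$ and $(h,r_1)$ are $\ll e^{3/2}\{(n,j^\infty)+(j,n^\infty)\}$. We have $\sum_{n\le y}(n,j^\infty)\ll X^\eps y$ for $y\le X$, and likewise with $n$ and $j$ exchanged. So the sum of either quantity over all pairs is $O(X^\eps Kz)$. We conclude that
\begin{align*}
|S|^2&\ll X^{3/2+\eps}\big(K^{3/2}T^{1/2}+X^\theta K^{3/2-3\theta}+X^{1/4}K^{1/2+\theta}\big)+X^{2+\eps}Z^{-2}\\
&\ll X^{15/8+\eps}\big(X^{1/50}+X^{7/256}\big)+X^{2+\eps}Z^{-2}.
\end{align*}
As $15/8+7/256<2-2/25$, this is $O(X^{2+\eps}Z^{-2})$.
\end{proof}

\begin{lemma}\label{lem:Titch}
Under~\eqref{eq:param}, for any standard $(X,T)$-weight $w$,
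$$ \sum_n\Lambda(n)\tau(n-a)w(n-a)=C_a\int(\log\xi+2D_a)w(\xi)\dd\xi+O(X^{1+\eps}/Z). $$
\end{lemma}

\begin{proof}
By~\eqref{eq:sharp}, \eqref{eq:PNT} and M\"obius inversion in~\eqref{eq:g}, the contribution of $\tau^\sharp$ is
$$ \sum_{k\le Z^2}\frac{g_a(k)}k\int\lambda_kw+O(Z^2X^{7/8+\eps}). $$
The error is acceptable because $Z^3\le X^{1/8}$. Since $|g_a(k)|\le(k,a)/\vphi(k)$, completing the sum costs $O(X^{1+\eps}Z^{-2})$. By~\eqref{eq:g}, the completed sum is the stated main term.

It remains to bound $\sum_n\Lambda(n)f(n)$. Let $I$ be the indicator function of $[1,X^{1/4}]$, and let $\tau_j$ be the $j$-fold divisor function. On $[1,X]$, Heath-Brown's identity~\cite{HB} reads
$$ \Lambda=\sum_{j=1}^4\frac{(-1)^{j-1}}j\binom4j(\mu I)^{*j}*(\tau_j\log). $$
On the same interval $(1-I)^{*4}$ vanishes, that is,
$$ \tau_4=4I*\tau_3-6I^{*2}*\tau_2+4I^{*3}*\tau_1-I^{*4}. $$
For $n=t_1\cdots t_jm$ we write $\log m=\log n-\sum\log t_i$, and absorb $\log n/\log X$ into $w$. We are left with $O(1)$ sums
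$$ \sum_{t_1,\dots,t_J\le X^{1/4}}\kappa_1(t_1)\cdots\kappa_J(t_J)\sum_m\tau_j(m)f(t_1\cdots t_Jm), $$
where $J\le8$, $0\le j\le3$ and $\kappa_i\ll\log X$.

Suppose that $t:=t_1\cdots t_J\ge z$. If some $t_i\ge z$, select the first such variable. Otherwise select the shortest initial product $t_1\cdots t_i$ which is at least $z$; it is less than $z^2\le X^{1/4}$. In each of these $O(1)$ cases, no condition links the selected variables to the others. Lemma~\ref{lem:types}(c) therefore applies.

Suppose now that $t<z$. The sum vanishes if $j=0$. It is covered by Lemma~\ref{lem:types}(a) if $j=1$, and by (b) if $j=2$. For $j=3$, take a smooth $v$ with $\1_{[0,1]}\le v\le\1_{[0,2]}$ on $[0,\infty)$, and write
$$ \tau_3(m)=\sum_{m_1m_2=m}v\Big(\frac{m_1}U\Big)\tau(m_2)+\sum_{m_1m_2=m}\Big(1-v\Big(\frac{m_1}U\Big)\Big)\tau(m_2). $$
The first part is covered by (b), with $d=tm_1$. The second is covered by (a), with $d=tm_2\le X/U$ and the standard weight $w(\xi)\{1-v((\xi+a)/(dU))\}$.
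\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $H:=x^\delta(x^{24/25}+\sqrt{x|a|})$. By~\eqref{eq:switch2} and the bound $Nx^{7/8}\le x^{24/25}$, it suffices to prove that $\cT(x;a)\ll x^\eps H$ for every fixed $\delta>0$. We may assume that $x$ is large and that $H\le x/100$. Note that $|a|\le H$.

Choose a smooth $\phi\ge0$ with support $[-1,1]$ and $\sum_{j\in\Z}\phi(t-j)=1$. The functions
$$ w_j(\xi):=\phi\Big(10\log\frac\xi{x-\xi}-j\Big) $$
form a partition of unity on $(0,x)$. The support of $w_j$ is an interval, of length $H_j$ say, and $w_j^{(i)}\ll_i H_j^{-i}$. Its distance from $\{0,x\}$ is $O(H_j)$ and at least $4H_j$. It lies in $[0.6X,0.9X]$ for some $X\le2x$.

We insert in $\cT(x;a)$ the $O(\cL)$ weights $w_j(n-a)$ with $H_j\ge H$. What remains lies in intervals of total length $O(H)$, and contributes $O(x^\eps H)$. To each weight we apply Lemma~\ref{lem:Titch} with $T=X/H_j$ and $Z=X/H$. The conditions~\eqref{eq:param} hold because $H\ge X^{24/25}$ and $H^2\ge X^{1+\delta}|a|$. Each error term is $O(x^\eps H)$, as required.
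\end{proof}

\subsection{The bias and its threshold}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
For $a\in\cA$ we have $\sum_{p\mid a}(\log p)/p\le1/(N\cL^2)$. Hence $C_a-C_1$ and $D_a-D_1$ are $O(1/(N\cL^2))$. Every $r\le N$ is coprime to $a$, so
$$ B_a(y)=B_1(y)+O(1/\cL)\qquad(0\le y\le N). $$
Thus~\eqref{eq:bias} holds whenever $|E(x,N;a)|\le Q/\cL$. By Theorem~\ref{thm:main}(i) with $\Theta=1/2$, this inequality fails for $O(N^2\cL^{10})$ values of $a$. By Theorem~\ref{thm:main}(ii), it does not fail in the range of the second assertion.

For the last assertion, let $1\le Q\le\sqrt x$ and put $\Delta_{q,b}:=\psi(x;q,b)-x/\vphi(q)$. Sorting $a$ into classes modulo $q$, we obtain
\begin{equation}\label{eq:variance}
\sum_{a\le x}\Lambda(a)M_1(x,N;a)=\sum_{q\le Q}\ \sideset{}{^*}\sum_{b\bmod q}\Big(\Delta_{q,b}^2+\frac x{\vphi(q)}\Delta_{q,b}\Big)-\sum_{q\le Q}\ssum{a\le x\\ (a,q)=1}\Lambda(a)^2.
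\end{equation}
After discarding the squares $\Delta_{q,b}^2$, we see that this is at least
$$ x\Phi_1(Q)\big(\psi(x)-x-O(\cL^2)\big)-O(Qx\cL). $$
Moreover $Q\cL\ll x^{1/2}\log 2Q\ll x^{1/2}\Phi_1(Q)$. By Littlewood's theorem~\cite[Theorem 15.11]{MV}, $(\psi(x)-x)/\sqrt x$ is unbounded above. There are therefore arbitrarily large $x$ for which~\eqref{eq:variance} is at least $2x^{3/2}$, simultaneously for all $N\in[x^{1/2},x]$.

For these $N$, Theorem~\ref{thm:main}(i) with $\Theta=1/2$ and Lemma~\ref{lem:R} give $\sum_{a\le x}M_1(x,N;a)^2\ll x^2\cL^8$. By Cauchy's inequality, the proper prime powers contribute $O(x^{5/4+\eps})$ to the left side of~\eqref{eq:variance}. Another application of Cauchy's inequality now gives
$$ x^3\ll\cL^2\cdot x^2\cL^8\cdot\#\{p\le x:\ M_1(x,N;p)>0\}, $$
which completes the proof.
\end{proof}

\end{document}
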